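# The exact price of anarchy of selfish ring routing with polynomial latencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Doerr, Hu, Ma, van Stee and Winzen proved that atomic selfish routing on a ring with linear latencies has price of anarchy 2 for the maximum-latency objective. They asked whether the value for polynomials of degree $d$ is $2^d$, and whether their analysis extends to games in which each player chooses between a set of resources and its complement. We show that for every integer $d\ge1$ the price of anarchy in both classes is exactly $\lceil\Phi_d\rceil^d$, where $\Phi_d$ is the positive root of $s^{d+1}=(s+1)^d$. This exceeds $2^d$ for every $d\ge2$.

## 1. Introduction

Let $\mathcal P_d$ be the set of polynomials of degree at most $d$ with nonnegative coefficients. A *complement game of degree $d$* has a finite set $E$ of resources, latencies $\ell_e\in\mathcal P_d$, and $n$ players. Player $i$ has two strategies: a set $S_i\subseteq E$ and its complement $E\setminus S_i$.

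The *load* of a resource is the number of players using it. A player pays the sum of the latencies of its resources at their loads. The social cost $M(P)$ of a strategy profile $P$ is the largest cost of a player. *Equilibrium* means pure Nash equilibrium. The *price of anarchy* is the worst ratio of the social cost of an equilibrium to the minimum social cost.

*Selfish ring routing* is the special case in which $E$ is the edge set of a cycle and the strategies of a player are the two paths between its terminals.

### Previous results

In general congestion games the price of anarchy for this objective is unbounded. It is $\Theta(\sqrt n)$ already for linear latencies, by Christodoulou and Koutsoupias [6].

For rings with linear latencies, Chen, Chen and Hu [4] gave the lower bound 2. Chen, Doerr, Hu, Ma, van Stee and Winzen [5] proved the matching upper bound. For degree $d$, they gave the lower bound $2^d$ and asked whether it is tight. They also asked about the extension to complement games, since their proof uses the geometry of the ring in several cases.

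I know of no later improvement. In particular, I know of no earlier upper bound independent of $n$ for rings with $d\ge2$, or for complement games.

### New results

Put
$$T(s)=\frac{\ln s}{\ln(1+1/s)}\qquad(s\ge1).$$
This function is increasing and satisfies $s\ln s\le T(s)\le(s+1)\ln s$. We have $T(\Phi_d)=d$, so $\Phi_d\sim d/\ln d$. Since consecutive integers are coprime, $\Phi_d$ is not an integer. Thus $K=K_d:=\lceil\Phi_d\rceil$ is determined by $T(K-1)<d<T(K)$, or equivalently by
$$(K-1)^{d+1}<K^d,\qquad (K+1)^d<K^{d+1}. \tag{1}$$

**Theorem 1.** Let $d,n\ge1$ be integers.

(a) In every $n$-player complement game of degree $d$, every equilibrium $N$ and every profile $Q$ satisfy
$$M(N)\le\min\{n,K_d\}^d\,M(Q).$$

(b) Some $n$-player ring routing game of degree $d$ attains equality with $M(Q)=1$.

Hence the price of anarchy is exactly $K_d^{\,d}$, both for rings and for complement games.

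The values $T(2),\dots,T(7)$ are approximately $1.71,\ 3.82,\ 6.21,\ 8.83,\ 11.62,\ 14.57$. They give the first cases:

| $d$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $K_d$ | 2 | 3 | 3 | 4 | 4 | 4 | 5 | 5 |
| previous lower bound | 2 | 4 | 8 | 16 | 32 | 64 | 128 | 256 |
| exact value | 2 | 9 | 27 | 256 | 1024 | 4096 | 78125 | 390625 |

The proof for $d=1$ (Section 4) is short and extends the theorem of [5] to all complement games. For $d\ge2$ (Section 5) we need the following arithmetic fact, proved in Section 6.

**Lemma 2.** For every integer $d\ge2$, with $K=K_d$,
$$\delta:=1-\frac{(K+1)^d}{K^{d+1}}\ \ge\ 2^{-d}.$$

Section 7 shows that such an estimate is necessary for Theorem 1. It also bounds the price of anarchy for weighted players.

From [5] we take three ideas: absorbing the players who do not switch into the latencies, summing the equilibrium inequalities of the others, and bounding the latency of the whole resource set. Verifying a combination of such inequalities one resource at a time is the standard method of [1, 6]. The number $\Phi_d$ appears in the work of Aland et al. [1] on total latency.

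## 2. The lower bound

We prove Theorem 1(b). The construction is in the spirit of those for general congestion games in [1, 6].

Let $k=\min\{n,K\}$. Since $k-1<\Phi_d$, the number $a=k^d-(k-1)^{d+1}$ is nonnegative. Take a ring consisting of links $e_1,\dots,e_k$ with latency $t^d$, one link with constant latency $a$, and one link with latency 0. Player $i\le k$ connects the ends of $e_i$. Any further players connect the ends of the zero link. They use that link, at cost 0, in both profiles below.

In $Q$, each player $i\le k$ uses $e_i$. Then $M(Q)=1$.

In $N$, each player $i\le k$ goes the other way around the ring. Each $e_j$ then has load $k-1$, so player $i$ pays $(k-1)^{d+1}+a=k^d$. Moving to $e_i$ would also cost $k^d$. Hence $N$ is an equilibrium with $M(N)=k^d$. ∎

## 3. Setup for the upper bound

Fix an equilibrium $N=(N_i)$ and a profile $Q=(Q_i)$, and write $M=M(Q)$. Let $H=\{i:N_i\ne Q_i\}$ be the set of *switching* players, and let $h=|H|$. We may assume $h\ge1$.

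For a resource $e$, let $x_e$ and $y_e$ be the numbers of switching players using $e$ in $N$ and in $Q$. Since $Q_i=E\setminus N_i$ for $i\in H$,
$$x_e+y_e=h.$$
Let $b_e$ be the number of non-switching players using $e$, and put $f_e(t)=\ell_e(t+b_e)$. Then $f_e\in\mathcal P_d$.

For every player $p$, switching or not, define
$$C_p=\sum_{e\in N_p}f_e(x_e),\qquad D_p=\sum_{e\notin N_p}f_e(x_e+1),\qquad O_p=\sum_{e\in Q_p}f_e(y_e).$$
These are its cost in $N$, its cost after deviating from $N$, and its cost in $Q$. Thus $C_p\le D_p$ and $O_p\le M$.

Every $\ell\in\mathcal P_d$ is nondecreasing on $[0,\infty)$ and satisfies $\ell(s)\le(s/t)^d\ell(t)$ for $s\ge t>0$. If $i\in H$ and $e\in Q_i$, then $y_e\ge1$ and $x_e+1\le h$. Therefore
$$f_e(x_e+1)\le\Big(\frac{h+b_e}{1+b_e}\Big)^d f_e(y_e)\le h^d f_e(y_e). \tag{2}$$
Summing over $e\in Q_i$ gives
$$C_i\le D_i\le h^dM\qquad(i\in H). \tag{3}$$

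If $p\notin H$, each resource of $p$ has load between 1 and $n$ in both profiles, so $C_p\le n^dO_p$. Together with (3), this gives $M(N)\le n^dM$. **It remains to prove $C_p\le K^dM$ for every player $p$.**

For $\beta,\lambda\ge0$ and nonnegative integers $x,y$ with $x+y=h$, define
$$G_{\beta,\lambda}(f;x,y)=\beta\big(xf(x)-yf(x+1)\big)+\lambda\,yf(y).$$
Then
$$\sum_{e\in E}G_{\beta,\lambda}(f_e;x_e,y_e)=\sum_{i\in H}\big(\beta(C_i-D_i)+\lambda O_i\big)\le\lambda hM. \tag{4}$$
The pointwise inequalities below are linear in $f$. It therefore suffices to check them on generators of the relevant cone of functions.

## 4. Degree one

Here $K=2$. Fix a player $p$.

### 4.1 The case $h\ge4$

Let $G=G_{1,2}$. We claim that for all $f\in\mathcal P_1$,
$$7G\ge4h\,f(x)\qquad\text{and}\qquad 7G\ge3h\,f(x+1). \tag{5}$$

For $f=1$ we have $G=h$, so both inequalities hold. For $f(t)=t$ we have $G=x^2-xy+2y^2-y$, and
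$$7G-4hx=3\Big(x-\frac{11y}6\Big)^2+y\Big(\frac{47y}{12}-7\Big).$$
This is nonnegative if $y\ne1$. If $y=1$, then $x\ge3$, and the expression equals $3x^2-11x+7>0$. This proves the first inequality.

The first inequality implies the second when $x\ge3$. If $x\le2$, then $y\ge3$ or $(x,y)=(2,2)$. In both cases
$$7G-3h(x+1)=x(4x-3)+y(14y-10x-10)>0.$$

Apply the first inequality of (5) on $N_p$ and the second on its complement. By (4),
$$7hC_p\le4hC_p+3hD_p\le14hM.$$

### 4.2 The case $h\le3$

Let $G=G_{1,1}$. For $f=1$ we have $G=x$. For $f(t)=t$ we have $G=(x-y)^2+y(x-1)$, which equals $y^2-y$ when $x=0$. So $G\ge0$ for every $f\in\mathcal P_1$.

*Suppose $p\notin H$.* For $e\in N_p$ we have $b_e\ge1$, so $f_e$ is a nonnegative combination of $1$ and $t+1$. For such functions we claim
$$h\big(f(x)-f(y)\big)\le G.$$
This is clear if $f=1$ or $x\le y$. If $f(t)=t+1$ and $x>y$, then $y\le1$, and
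$$G-h(x-y)=x(1-y)+y(2y-1)\ge0.$$
Sum over $N_p$ and use $G\ge0$ on the other resources. By (4), $C_p-O_p\le M$, so $C_p\le2M$.

*Suppose $p\in H$.* If $h\le2$, use (3). If $h=3$, we claim
$$f(x)\le G\ \text{ when }x\ge1,\qquad f(x+1)-f(y)\le G\ \text{ when }y\ge1.$$
For $f=1$ both follow from $G=x$. For $f(t)=t$, the values of $G$ at $x=0,1,2,3$ are $6,1,2,9$, and both follow by inspection.

Apply the first inequality on $N_p$ and the second on $Q_p$. By (4), $C_p+D_p-O_p\le3M$. Hence $2C_p\le4M$.

This proves Theorem 1(a) for $d=1$. ∎

## 5. Degree at least two

Now $d\ge2$ and $K\ge3$.

### 5.1 The case $h\le K$

Switching players are covered by (3). Let $p\notin H$ and pick any $i\in H$. Since $N_p\subseteq N_i\cup(Q_i\cap N_p)$ and $C_i\le D_i$,
$$C_p\le\sum_{e\in Q_i\setminus N_p}f_e(x_e+1)+2\sum_{e\in Q_i\cap N_p}f_e(x_e+1).$$
By (2), each term of the first sum is at most $K^df_e(y_e)$. In the second sum $b_e\ge1$, so (2) gives
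$$2f_e(x_e+1)\le2\Big(\frac{K+1}2\Big)^df_e(y_e)\le2\Big(\frac23\Big)^dK^df_e(y_e)\le K^df_e(y_e).$$
Thus $C_p\le K^dO_i\le K^dM$.

### 5.2 The case $h\ge K+1$

**Lemma 3.** Put $\beta=2^d$ if $h=K+1$, and $\beta=\max\{3,K-1\}$ if $h\ge K+2$. For all $f\in\mathcal P_d$ and all nonnegative integers $x,y$ with $x+y=h$,
$$h\,f(x)\le G_{\beta,K^d}(f;x,y).$$

By (4), this lemma gives $C_p\le\sum_{e\in E}f_e(x_e)\le K^dM$ for every $p$. So it completes the proof of Theorem 1.

*Proof.* Note that $2\le\beta\le K^d-1$. We must show, for $0\le j\le d$ and with $0^0=1$, that
$$\beta y(x+1)^j\le(\beta x-h)x^j+K^dy^{j+1}. \tag{6}$$

This is clear for $y=0$. If $y>x$, the left side is at most $\beta y^{j+1}$ and $(\beta x-h)x^j\ge-y^{j+1}$. Then (6) follows from $\beta+1\le K^d$.

So let $1\le y\le x$, which implies $\beta x\ge h$. After division by $(x+1)^j$, the left side of (6) is independent of $j$ and the right side is nonincreasing in $j$. It therefore suffices to treat $j=d$. Put $t=x/y\ge1$ and divide (6) by $yx^d$. The goal becomes
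$$\beta\Big(1+\frac1x\Big)^d+1\le(\beta-1)t+\Big(\frac Kt\Big)^d. \tag{7}$$
Since $(\beta-1)t\ge1$, a sufficient condition for (7) is
$$\beta(x+1)^d\le(Ky)^d. \tag{8}$$

**Case A: $h=K+1$.** If $y\ge2$, then $x+1\le K$ and (8) holds. If $y=1$, then $x=t=K$, and (7) reads $\beta K(1-\delta)\le(\beta-1)K$. This says $2^d\delta\ge1$, which is Lemma 2.

**Case B: $h\ge K+2$ and $y=1$.** Here $t=x\ge K+1$. With $A=(1+\frac1{K+1})^d$, it suffices to show
$$\beta A+1\le(\beta-1)(K+1).$$

- If $K=3$, then $A\le(5/4)^3<2$, so $3A+1<8$.
- If $K=4$, then $A\le(6/5)^6<3$, so $3A+1<10$.
- If $K\ge5$, then $T(K)\ge K\ln K\ge(K+1)^2/K$. Using $d<T(K)$ and $1+\frac1{K+1}=(1+\frac1K)(1-\frac1{(K+1)^2})$, we get
$$A\le K\Big(1-\frac1{(K+1)^2}\Big)^{T(K)}\le K\exp(-1/K)\le\frac{K^2}{K+1}.$$
Hence $(K-1)A+1\le K^2-2K+3\le(K-2)(K+1)$.

**Case C: $h\ge K+2$, $y\ge2$ and $K=3$.** Now $\beta=3$ and $d\in\{2,3\}$. Since $1/x\le1/(2t)$, it suffices to show
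$$2t^{d+1}-t^d-3(t+\tfrac12)^d+3^d\ge0.$$
For $d=2$ and $d=3$, this polynomial equals, respectively,
$$2(t-\tfrac53)^2(t+\tfrac43)+\tfrac t3+\tfrac{91}{108}
\qquad\text{and}\qquad
2(t^2-t-\tfrac52)^2+\tfrac72(t-\tfrac74)^2+\tfrac{109}{32}.$$
Both are positive for $t\ge1$.

**Case D: $h\ge K+2$, $y\ge2$ and $K\ge4$.** Now $\beta=K-1$. If $x+1\le(K-1)y$, then (8) follows from (1). Otherwise $x\ge(K-1)y$ by integrality, so $t\ge K-1$ and $x\ge2K-2$.

First let $K=4$, so that $4\le d\le6$.

- If $t\ge4$, then $x\ge8$. The left side of (7) is at most $3(9/8)^6+1<8\le2t$.
- If $3\le t<4$, the left side is at most $3(7/6)^6+1<8.6$. The right side is at least $2t+(4/t)^4$. By the AM–GM inequality, this is at least $5\cdot16^{1/5}>8.7$.

Now let $K\ge5$, and put $B=(1+\frac1{2K-2})^d$. We claim that $B\le K-\frac94$. For $K=5$ we have $B\le(9/8)^8<11/4$. For $K\ge6$, the bound $d<(K+1)\ln K$ gives
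$$B\le K^{(K+1)/(2K-2)}\le K^{0.7}\le K-\tfrac94.$$
The last step holds because $6^{0.7}<3.6$ and $K-K^{0.7}$ is increasing. So the left side of (7) is at most
$$(K-1)(K-\tfrac94)+1\le(K-2)(K-1)\le(\beta-1)t.\qquad∎$$

## 6. Proof of Lemma 2

Put $\alpha=1+1/K$. Then $K-\alpha^d=K\delta$, and this is positive by (1).

### 6.1 The range $K\ge181$

We use Padé approximation to a binomial function, the method that Beukers [3] and Bennett [2] applied to fractional parts of powers of rationals. Bennett's lower bound $3^{-d}$ on the distance from $\alpha^d$ to the nearest integer is too weak here, so we prove the required estimate directly.

**Parameters.** Let $\Lambda=\log_2(4K)$ and $s=d/\Lambda$. For $K\ge181$,
$$\ln(K-1)>0.54\,\Lambda,\qquad 1.94\sqrt K>\mathrm e\,\Lambda.$$
Both hold at $K=181$, where $\Lambda<9.5$, $\ln180>5.19$ and $\sqrt{181}>13.45$. They persist because $\ln(K-1)-0.54\Lambda$ and $\sqrt K/\Lambda$ are increasing in this range. Since $d>T(K-1)\ge(K-1)\ln(K-1)$, we get $s>0.54(K-1)>97$.

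Let $r$ be the largest even integer with $r+1\le s$, and put $m=2r+1$. Then $0<r<d$ and $m>2s-5>1.94s$. Consequently
$$m\ge K,\qquad m\ge\frac{\mathrm e\,d}{\sqrt K},\qquad(4K)^{r+1}\le2^d. \tag{9}$$

**Three integrals.** Put $c=\dfrac{(d+r)!}{(d-r-1)!\,(r!)^2}$ and define
$$\begin{aligned}
U&=c\int_0^1(\alpha v-1)^r(1-v)^r\,v^{d-r-1}\,dv,\\
V&=c\int_0^1(\alpha-v)^r(1-v)^r\,v^{d-r-1}\,dv,\\
I&=c\int_1^\alpha(\alpha-v)^r(1-v)^r\,v^{d-r-1}\,dv.
\end{aligned}$$
All three are positive because $r$ is even. The substitution $v\mapsto\alpha v$ in the integral over $[0,\alpha]$ gives
$$V+I=\alpha^dU.$$

For $0\le j\le r$, the beta integral gives
$$c\binom rj\int_0^1v^{d-r-1+j}(1-v)^r\,dv=\binom{d+r}{r-j}\binom{d-r-1+j}{j}\in\mathbb Z.$$
So $U$ and $V$ are polynomials in $\alpha$ of degree at most $r$ with integer coefficients. In particular, $K^rU$ and $K^rV$ are integers. The integer $K^r(KU-V)$ equals $K^rI+K^{r+1}\delta U$, which is positive. Therefore
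$$K^rI+K^{r+1}\delta U\ge1. \tag{10}$$

**Estimates.** On $[1,\alpha]$ we have $v^{d-r-1}\le\alpha^d<K$. Also
$$\int_1^\alpha(\alpha-v)^r(v-1)^r\,dv=K^{-m}\frac{(r!)^2}{m!}.$$
Using $(d-j)(d+j)\le d^2$, Stirling's bound $m!\ge\sqrt{2\pi m}\,(m/\mathrm e)^m$, and (9), we obtain
$$K^rI\le\binom{d+r}{m}K^{-r}\le\frac{d^m}{m!}K^{-r}\le\sqrt{\frac K{2\pi m}}\Big(\frac{\mathrm e\,d}{m\sqrt K}\Big)^m<\frac12.$$

Split the integral defining $U$ at $1/\alpha$. On $[0,1/\alpha]$ we have $|\alpha v-1|\le1-v$. The interval $[1/\alpha,1]$ contributes $\alpha^{-d}I<1$. Hence
$$U\le c\int_0^1(1-v)^{2r}v^{d-r-1}\,dv+1=\binom{2r}r+1\le4^r.$$
Now (10) and (9) give
$$\delta>\frac1{2K^{r+1}4^r}>(4K)^{-(r+1)}\ge2^{-d}.$$

### 6.2 The range $K\le180$

If $K\le4$, then $d\in\{2,3,4,5,6\}$. The corresponding values of $\delta$ are
$$\frac{11}{27},\quad\frac{17}{81},\quad\frac{399}{1024},\quad\frac{971}{4096},\quad\frac{759}{16384},$$
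and each exceeds $2^{-d}$.

For $K\ge5$, let $\theta_K$ be the fractional part of $T(K)$. Since $d$ is an integer below $T(K)$, we have $T(K)-d\ge\theta_K$. Bernoulli's inequality gives
$$\delta=1-\Big(1-\frac1{K+1}\Big)^{T(K)-d}\ge\frac{\theta_K}{K+1}.$$

The following table lists $1000\,\theta_K$ with error less than 1. Each entry is a single evaluation of $\ln K/\ln(1+1/K)$.

| $K$ | $1000\,\theta_K$ |
|---|---|
| 5–10 | 827, 623, 573, 655, 854, 159 |
| 11–20 | 558, 45, 611, 251, 960, 734, 568, 459, 404, 400 |
| 21–30 | 445, 537, 673, 852, 71, 329, 626, 958, 326, 727 |
| 31–40 | 162, 628, 124, 651, 207, 790, 401, 39, 703, 392 |
| 41–50 | 106, 844, 605, 389, 196, 25, 875, 747, 639, 551 |
| 51–60 | 483, 434, 404, 394, 401, 426, 470, 530, 608, 702 |
| 61–70 | 813, 940, 84, 243, 417, 607, 812, 31, 265, 514 |
| 71–80 | 777, 53, 344, 648, 966, 296, 640, 997, 367, 749 |
| 81–90 | 143, 550, 969, 400, 842, 297, 763, 240, 729, 229 |
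| 91–100 | 740, 261, 794, 337, 891, 456, 30, 615, 211, 816 |
| 101–110 | 431, 56, 691, 335, 989, 653, 325, 8, 699, 400 |
| 111–120 | 109, 828, 555, 291, 36, 790, 552, 323, 102, 889 |
| 121–130 | 685, 489, 302, 122, 950, 786, 631, 483, 343, 210 |
| 131–140 | 85, 968, 859, 756, 662, 574, 494, 422, 356, 298 |
| 141–150 | 247, 202, 165, 135, 112, 96, 86, 83, 87, 98 |
| 151–160 | 115, 139, 169, 206, 250, 300, 356, 419, 488, 563 |
| 161–170 | 644, 732, 826, 925, 31, 143, 261, 385, 515, 651 |
| 171–180 | 793, 940, 94, 253, 417, 588, 764, 946, 133, 326 |

The smallest entry comes from $T(108)=508.0076\ldots$

For $5\le K\le7$ we have $d\ge7$ and $\theta_K>1/2$, so $\delta>1/16>2^{-d}$. For $8\le K\le180$ we have $d\ge15$ and $\theta_K>0.007$, so
$$\delta>0.007/181>2^{-15}\ge2^{-d}.$$
This proves Lemma 2, and with it Theorem 1. ∎

## 7. Further results

### 7.1 The arithmetic estimate is necessary

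Let $d\ge2$ be real. Define the integer $K\ge3$ by $T(K-1)\le d<T(K)$, define $\delta$ as in Lemma 2, and put $\varepsilon=K\delta$. Take a ring with $2(K+1)$ links whose latencies are alternately $t^d$ and $\varepsilon t^d$. For each link of the first kind, introduce a player whose short path consists of that link and its two neighbours.

If all players take their short paths, each pays $1+2^{d+1}K\delta$. If all take their long paths, each pays
$$K^{d+1}+\varepsilon(K-1)^{d+1}\le K^{d+1}+\varepsilon K^d=(K+1)^d+2\varepsilon K^d.$$
The last expression is the cost after a deviation, so the long paths form an equilibrium. If $\delta\le2^{-d-2}$, the ratio of the two social costs is at least $K^{d+1}/(1+K/2)>K^d$.

Thus Theorem 1 implies Lemma 2 up to a factor of 4. Moreover, the formula $\lceil\Phi_d\rceil^d$ fails for real exponents just below each $T(K)$ with $K\ge3$, since $\delta$ tends to 0 there.

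### 7.2 Weighted players

Suppose that players have positive weights, and that the load of a resource is the total weight using it. A player's cost is still the sum of the latencies of its resources.

**Proposition 4.** In every weighted complement game of degree $d$, every equilibrium $N$ and every profile $Q$ satisfy
$$M(N)\le(\Phi_d+2)\,\Phi_d^{\,d}\,M(Q).$$

*Proof.* Write $\Phi=\Phi_d$. Define $x_e,y_e,f_e$ as in Section 3, using total weights in place of numbers of players. Let $W$ be the total weight of the switching players. We may assume $W>0$. Then $x_e+y_e=W$. Put
$$X=\sum_ex_ef_e(x_e),\qquad Y=\sum_ey_ef_e(y_e)\le W\,M(Q).$$

Aland et al. [1] proved the following. In a weighted congestion game with latencies in $\mathcal P_d$, the sum over resources of load times latency at an equilibrium is at most $\Phi^{d+1}$ times its value at any profile. Applied to the game of the switching players with latencies $f_e$, this gives $X\le\Phi^{d+1}Y$.

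Distinguishing $x\ge\Phi y$ from $x<\Phi y$ shows that $yf(x)\le xf(x)/\Phi+\Phi^dyf(y)$ for all $f\in\mathcal P_d$. Hence
$$W\,M(N)\le\sum_e(x_e+y_e)f_e(x_e)\le X+\frac X\Phi+\Phi^dY\le(\Phi+2)\Phi^d\,W\,M(Q).\qquad∎$$

With Theorem 1(b), this determines the weighted price of anarchy up to a factor $\Phi_d+2=O(d/\log d)$.

The exact formula of Theorem 1 does not carry over to weights. Take a ring $e_1,e_2,e_3,e_4$ with latencies $12t,6t,7t,6t$. Players of weights $5,3,3$ on the paths $\{e_1\}$, $\{e_2,e_3\}$, $\{e_3,e_4\}$ each pay 60. On the complementary paths they pay $131,120,120$, while deviating would cost $132,122,122$. This is an equilibrium with ratio $131/60>2$. The exact weighted value is left open.
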